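\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\M{\mathcal M}
\newcommand\E{\mathcal E}
\newcommand\F{\mathcal F}
\DeclareMathOperator{\Lip}{Lip}

\title[Endpoint estimates for fractional maximal operators]
{Endpoint Sobolev estimates for fractional maximal operators on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the endpoint regularity problem for the discrete fractional maximal operator on
doubling metric measure spaces with a local Sobolev inequality and a lower volume bound of
order $Q$. For every $0<\alpha<Q$, the operator of order $\alpha$ maps $BV$ boundedly to the
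Haj\l asz space $\dot M^{1,Q/(Q-\alpha)}$. Under an annular decay condition, so do the centered
and uncentered operators. This extends Weigt's Euclidean theorem to all Carnot groups and to
spaces without a Poincar\'e inequality. If a Poincar\'e inequality holds, the discrete operator
satisfies a gradient bound with constant $O(1/\alpha)$. An example on the line shows that this
rate is optimal and that the bound can fail for $\alpha=0$.
\end{abstract}

\maketitle

\section{Introduction}
The study of maximal functions of Sobolev functions goes back to Kinnunen \cite{K}, who proved
that the Hardy--Littlewood maximal operator preserves $W^{1,p}(\R^n)$ when $p>1$. Haj\l asz and
Onninen \cite{HO} asked whether the gradient bound survives at $p=1$. On the line it does, by
\cite{T}, \cite{AP} and \cite{Ku}, and the recent preprints \cite{O} and \cite{Lo} give a positive
answer for the centered operator in higher dimensions.

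For the fractional maximal operator $\M_\alpha$, the estimate
\begin{equation}\label{euclid}
\|\nabla\M_\alpha u\|_{L^{np/(n-\alpha p)}(\R^n)}\le C\|\nabla u\|_{L^p(\R^n)},
\qquad 0<\alpha<n/p,
\end{equation}
is due to Kinnunen and Saksman \cite{KS} when $p>1$. The endpoint problem $p=1$ was raised by
Carneiro and Madrid \cite{CM}. They solved it for the uncentered operator on the line and noted
that the case $\alpha\ge1$ follows from \cite{KS}. After partial results in \cite{LM}, \cite{BRS}
and \cite{BM}, Weigt \cite{W} proved \eqref{euclid} for $p=1$ and all $0<\alpha<n$.

On a doubling metric measure space, ball averages can depend so irregularly on the ball that
maximal functions of Lipschitz functions are discontinuous \cite{B}, \cite{HLNT}. One therefore
either assumes that thin annuli have small measure, or uses the discrete maximal operator of
Kinnunen and Latvala \cite{KL}, which is pointwise comparable to the usual one. Sobolev bounds for
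this operator and for its fractional version $\M^*_\alpha$ can be found in \cite{KL}, \cite{KT},
\cite{AK}, \cite{HKNT} and \cite{HT}. The closest to our results is the theorem of Heikkinen and
Tuominen \cite{HT} that $\M_\alpha^*$ maps the Haj\l asz space $\dot M^{1,p}$ to
$\dot M^{1,Qp/(Q-\alpha p)}$ for $p>Q/(Q+1)$, where $Q$ plays the role of the dimension. Although
$p=1$ is allowed there, the endpoint problem is not covered: $\dot M^{1,1}(\R^n)$ is the
Hardy--Sobolev space \cite{KoS}, which is strictly smaller than $\dot W^{1,1}(\R^n)$. To our
knowledge, the problem for $W^{1,1}$ and $BV$ has remained open in the metric setting.

Here we solve it. Our main result, Theorem \ref{norm}, gives
\begin{equation}\label{intro}
\|\M^*_\alpha u\|_{\dot M^{1,Q/(Q-\alpha)}(X)}\le C\|Du\|(X),\qquad 0<\alpha<Q,
\end{equation}
if the measure is doubling, balls of radius $r$ have measure at least $cr^Q$, and a local Sobolev
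inequality holds. It also gives the corresponding estimate for $p>1$. No Poincar\'e inequality is
assumed. Under annular decay, the same bounds hold for the centered and uncentered operators, and
so Weigt's theorem is true on Carnot groups of every step, see Remark \ref{examples}.

We also determine what happens as $\alpha\to0$. With a Poincar\'e inequality, the gradient of
$\M^*_\alpha u$ has norm at most $C\alpha^{-1}\|Du\|(X)$ (Theorem \ref{rate}). For a suitable
admissible choice of the partitions of unity on the real line, the rate $\alpha^{-1}$ is attained,
and the discrete maximal operator does not satisfy the bound asked for by Haj\l asz and Onninen
(Theorem \ref{example}).

As in \cite{W}, we control the gradient by $r^{\alpha-1}$ times the average of $|u|$ over an almost
optimal ball of radius $r$. Weigt estimates this quantity by means of dyadic cubes and the relative
isoperimetric inequality. We use De Giorgi's iteration to charge each ball to the energy of $u$ at
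levels comparable to or above its average, and then count the balls that charge a given level.

\section{Preliminaries and notation}
Let $(X,d)$ be a complete metric space with a Borel regular measure $\mu$ that is positive and finite
on balls. A ball $B=B(x,r)$ is open and comes with a specified center and radius $r_B=r$. We write
$tB=B(x,tr)$ and $u_B=\fint_Bu\,d\mu$. The measure is always doubling, meaning that
$\mu(2B)\le c_d\,\mu(B)$ for all balls. Consequently, closed balls are compact. The letter $C$ stands
for constants that may change from line to line.

Two further conditions will be assumed only where stated. These are the lower bound
\begin{equation}\label{lower}
\mu(B(x,r))\ge c_l\,r^Q,\qquad x\in X,\ r>0,
\end{equation}
where $Q>0$, and the annular decay condition
\begin{equation}\label{annular}
\mu(B(x,r+h))\le\Big(1+c_a\frac hr\Big)\mu(B(x,r)),\qquad x\in X,\ 0<h\le r.
\end{equation}

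\subsection*{Energies and Haj\l asz gradients}
For a locally Lipschitz function $v$, let
\[
\Lip v(x)=\limsup_{y\to x}\frac{|v(x)-v(y)|}{d(x,y)},
\]
with the value $0$ at isolated points. If $\phi\colon\R\to\R$ is $L$-Lipschitz and constant on
$(-\infty,a]$ and on $[b,\infty)$, then
\begin{equation}\label{chain}
\Lip(\phi\circ v)\le L\,\chi_{\{a\le v\le b\}}\Lip v.
\end{equation}
For $1\le p<\infty$ and $u\in L^1_{\rm loc}(X)$, we set
\[
\E_p(u)=\inf\,\liminf_{i\to\infty}\int_X(\Lip v_i)^p\,d\mu,
\]
where the infimum is over sequences of locally Lipschitz functions $v_i\to u$ in $L^1_{\rm loc}(X)$.
Clearly $\E_p(|u|)\le\E_p(u)$, and the $v_i$ can be taken nonnegative if $u\ge0$. The energy
$\E_1(u)$ is the total variation $\|Du\|(X)$, see \cite{Mi}. If $p>1$ and $u\in L^p(X)$ has an upper
gradient $g$, then $\E_p(u)\le\|g\|^p_{L^p(X)}$ by \cite{AGS}.

Following \cite{H}, a measurable $g\ge0$ is called a Haj\l asz gradient of $u$ if
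\[
|u(x)-u(y)|\le d(x,y)(g(x)+g(y))
\]
for $x,y$ outside a null set. The seminorm $\|u\|_{\dot M^{1,q}(X)}$ is the infimum of
$\|g\|_{L^q(X)}$ over such $g$.

\subsection*{Fractional maximal functions}
For $\alpha\ge0$ and $u\in L^1_{\rm loc}(X)$, the centered and uncentered maximal functions are
\[
\M_\alpha u(x)=\sup_{r>0}r^\alpha|u|_{B(x,r)},\qquad
\widetilde\M_\alpha u(x)=\sup_{B\ni x}r_B^\alpha|u|_B .
\]
By doubling, they are comparable. Suppose that $\M_\alpha u(x_0)<\infty$ at one point. Comparing
$B(x,r)$ with $B(x_0,r+d(x,x_0))$, we get
\begin{equation}\label{finite}
\sup_{r\ge\eps}r^\alpha|u|_{B(x,r)}<\infty\qquad\text{for all }x\in X,\ \eps>0.
\end{equation}
Hence $\M_\alpha u$ is finite at every Lebesgue point of $u$.

\subsection*{The discrete operator}
For every rational $r>0$, choose a cover of $X$ by balls $B(x_i,r)$ such that no point lies in more
than $N$ of the balls $B(x_i,6r)$. Choose also $(\Lambda/r)$-Lipschitz functions $\varphi_i\ge0$ with
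sum $1$, such that $\varphi_i$ vanishes outside $B(x_i,6r)$ and $\varphi_i\ge\nu$ on $B(x_i,3r)$. The
positive constants $N$, $\Lambda$ and $\nu$ must not depend on $r$. Such choices exist \cite{KL}, and we call
them admissible. Put
\[
u_r=\sum_i u_{B(x_i,3r)}\,\varphi_i,\qquad
\M^*_\alpha u=\sup_{r}\,r^\alpha|u|_r .
\]
Whenever $u_r$ appears, $r$ is understood to be rational. All constants may depend on $c_d$, $N$,
$\Lambda$ and $\nu$.

We need two standard properties of $u_r$, see \cite{KL} and \cite{HT}. Let $u\ge0$. Then
\begin{equation}\label{compare}
C^{-1}u_{B(x,r)}\le u_r(x)\le Cu_{B(x,10r)},
\end{equation}
and, for $d(x,y)\le r$ and every $c\in\R$,
\begin{equation}\label{lip}
|u_r(x)-u_r(y)|\le C\,\frac{d(x,y)}r\fint_{B(x,10r)}|u-c|\,d\mu .
\end{equation}
For the left side of \eqref{compare}, keep only one term with $x\in B(x_i,r)$. For the other two
estimates, note that $\varphi_i(x)+\varphi_i(y)>0$ for at most $2N$ indices, that
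$B(x_i,3r)\subset B(x,10r)\subset B(x_i,17r)$ for each of them, and that
\[
u_r(x)-u_r(y)=\sum_i(\varphi_i(x)-\varphi_i(y))(u_{B(x_i,3r)}-c).
\]
By \eqref{compare}, $\M^*_\alpha u$ is comparable to $\M_\alpha u$.

\section{Spaces with a Sobolev inequality}
Let $1\le p<\infty$. We say that $X$ supports a \emph{$p$-Sobolev inequality} if there are $\kappa>1$
and $c_S>0$ such that
\begin{equation}\label{sobolev}
\Big(\fint_B|v|^{\kappa p}\,d\mu\Big)^{1/\kappa}
\le c_S\fint_B\big(r_B^p(\Lip v)^p+|v|^p\big)\,d\mu
\end{equation}
for every ball $B$ and every Lipschitz function $v$ with compact support in $B$. See \cite{SC} for the
role of this condition on manifolds. From now on, $\delta=1-1/\kappa$.

The first lemma is a form of De Giorgi's classical iteration. What matters for us is the factor
$\theta^\delta$.

\begin{lemma}\label{degiorgi}
Suppose that $X$ supports a $p$-Sobolev inequality. There are $\theta_0\in(0,1)$ and $C>0$, depending
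only on $p$, $\kappa$ and $c_S$, with the following property. If $v$ is locally Lipschitz, $t>0$,
$0<\theta\le\theta_0$, and $B$ is a ball with $\mu(B\cap\{v>t\})\le\theta\mu(B)$, then
\[
\mu\big(\tfrac12B\cap\{v\ge2t\}\big)
\le C\theta^\delta\Big(\frac{r_B}t\Big)^p\int_{B\cap\{t\le v\le2t\}}(\Lip v)^p\,d\mu .
\]
\end{lemma}

\begin{proof}
For $j\ge0$, let $t_j=(2-2^{-j})t$ and $B_j=\frac12(1+2^{-j})B$. Set
\[
a_j=\frac{\mu(B_j\cap\{v>t_j\})}{\mu(B)},\qquad
a=\frac{\mu(\frac12B\cap\{v\ge2t\})}{\mu(B)},
\]
and
\[
e=\frac{(r_B/t)^p}{\mu(B)}\int_{B\cap\{t\le v\le2t\}}(\Lip v)^p\,d\mu .
\]
Then $a_0\le\theta$, and $a\le a_j$ for all $j$. Let $\eta_j\colon X\to[0,1]$ be a
$(2^{j+3}/r_B)$-Lipschitz function that equals $1$ on $B_{j+1}$ and has compact support in $B_j$. The
function
\[
w_j=\eta_j\min\Big\{1,\frac{(v-t_j)_+}{t_{j+1}-t_j}\Big\}
\]
equals $1$ on $B_{j+1}\cap\{v>t_{j+1}\}$ and vanishes outside $B_j\cap\{v>t_j\}$. By the product rule
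and \eqref{chain},
\[
\Lip w_j\le\frac{2^{j+1}}t\chi_{B\cap\{t\le v\le2t\}}\Lip v
+\frac{2^{j+3}}{r_B}\chi_{B_j\cap\{v>t_j\}} .
\]
Thus \eqref{sobolev} gives
\begin{equation}\label{recursion}
a_{j+1}^{1/\kappa}\le C_12^{jp}(e+a_j).
\end{equation}

Let $b=2^{p/\delta}$ and $s=2C_1b^{1/\kappa}\theta^\delta$, and choose $\theta_0$ so small that
$s\le1$. It is enough to prove that $a\le se$. Suppose that $a>se$. Then $e+a_j\le2a_j/s$ for all $j$.
If $a_j\le\theta b^{-j}$, then \eqref{recursion} and the identity $\delta\kappa=\kappa-1$ yield
\[
a_{j+1}\le\Big(\frac{2C_1}s\,2^{jp}\,\theta b^{-j}\Big)^\kappa
=\Big(\frac{2C_1\theta^\delta}s\Big)^\kappa\theta b^{-j}=\theta b^{-j-1}.
\]
By induction $a_j\to0$. Hence $a=0$, which contradicts $a>se$.
\end{proof}

We next describe the balls that carry the gradient of the maximal function. For each
$k\in\mathbb Z$, fix a maximal $2^{k-2}$-separated set $Z_k\subset X$. Given a nonnegative
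$u\in L^1_{\rm loc}(X)$, $\alpha>0$ and $A\ge1$, let $\F=\F(u,\alpha,A)$ be the countable family of
those balls $B=B(z,2^k)$, $k\in\mathbb Z$, $z\in Z_k$, for which $u_B>0$ and
\begin{equation}\label{decay}
u_{tB}\le At^{-\alpha}u_B\qquad\text{for all }t\ge1 .
\end{equation}
A point can lie in infinitely many balls of $\F$, but only in boundedly many with comparable
averages.

\begin{lemma}\label{overlap}
Let $K\ge1$, $y\in X$ and $s>0$. Then
\[
\sum_{B\in\F:\ y\in KB,\ u_B\le s}\Big(\frac{u_B}s\Big)^\delta\le C\Big(1+\frac1\alpha\Big),
\]
where $C$ depends only on $c_d$, $A$, $K$ and $\delta$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$, and consider the balls $B\in\F$ with $y\in KB$ and $\lambda/2<u_B\le\lambda$. Let $B$
and $B'$ be two of them, with radii $r\le r'$. For $t=3Kr'/r$ we have $B'\subset tB\subset5KB'$.
Doubling and \eqref{decay} give
\[
\lambda/2<u_{B'}\le Cu_{tB}\le C(r/r')^\alpha\lambda .
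\]
Hence $\log_2(r'/r)\le C/\alpha$, and at most $1+C/\alpha$ different radii occur. The centers of the
balls of a given radius $r$ are $r/4$-separated and lie in $B(y,Kr)$, so there are at most $C$ of
them. The number of balls under consideration is therefore at most $C(1+1/\alpha)$. Now take
$\lambda=2^{-i}s$ and sum over $i\ge0$ with the weights $2^{-i\delta}$.
\end{proof}

The two lemmas combine into a packing estimate.

\begin{lemma}\label{packing}
If $X$ supports a $p$-Sobolev inequality, then
\[
\sum_{B\in\F}\Big(\frac{u_B}{r_B}\Big)^p\mu(B)\le C\E_p(u),
\]
where $C$ depends only on $c_d$, $p$, $\kappa$, $c_S$, $A$ and $\alpha$.
\end{lemma}

\begin{proof}
Choose $K\ge2$ with $AK^{-\alpha}\le\theta_0/8$. Let $\F_0\subset\F$ be finite, and let $v_i\ge0$ be
locally Lipschitz functions converging to $u$ in $L^1_{\rm loc}(X)$. If $i$ is large, then by
\eqref{decay} the function $v=v_i$ satisfies
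\[
v_B\ge\tfrac34u_B\quad\text{and}\quad v_{KB}\le\tfrac14\theta_0u_B\qquad\text{for all }B\in\F_0 .
\]

Fix $B\in\F_0$, and write $\lambda=u_B$ and $t_j=2^{j-2}\lambda$ for $j\ge0$. By Chebyshev's inequality,
$\mu(KB\cap\{v>t_j\})\le2^{-j}\theta_0\,\mu(KB)$. We integrate the pointwise bound
\[
v\le\frac\lambda2+\sum_{j\ge0}2t_j\chi_{\{v\ge2t_j\}}
\]
over $B$ and apply Lemma \ref{degiorgi} in $KB$ to each term. This gives
\[
\frac\lambda4\,\mu(B)\le C\sum_{j\ge0}2^{-j\delta}t_j^{1-p}r_B^p
\int_{KB\cap\{t_j\le v\le2t_j\}}(\Lip v)^p\,d\mu .
\]
Here $t_j^{1-p}\le C\lambda^{1-p}$, and $2^{-j}\le\lambda/v$ on the $j$th domain of integration. Since no
point belongs to more than two of these domains,
\[
\Big(\frac{u_B}{r_B}\Big)^p\mu(B)
\le C\int_{KB\cap\{v\ge u_B/4\}}\Big(\frac{u_B}v\Big)^\delta(\Lip v)^p\,d\mu .
\]
We sum over $B\in\F_0$ and use Lemma \ref{overlap} under the integral, with $s=4v(y)$ at the point $y$.
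The result is
\[
\sum_{B\in\F_0}\Big(\frac{u_B}{r_B}\Big)^p\mu(B)\le C\int_X(\Lip v_i)^p\,d\mu
\]
for all large $i$. As $(v_i)$ and $\F_0$ were arbitrary, the lemma follows.
\end{proof}

The last lemma shows that every almost optimal ball is comparable to a member of $\F$.

\begin{lemma}\label{select}
For every $c\ge1$ there is $A=A(c,c_d)$ with the following property. If $u_{B(x,10r)}>0$ and
\begin{equation}\label{optimal}
R^\alpha u_{B(x,R)}\le c\,r^\alpha u_{B(x,10r)}\qquad\text{for all }R\ge r,
\end{equation}
then there is $B\in\F(u,\alpha,A)$ such that $20r\le r_B<40r$ and
$B(x,10r)\subset B\subset B(x,50r)$.
\end{lemma}

\begin{proof}
Choose $k$ with $20r\le2^k<40r$, and $z\in Z_k$ with $d(x,z)<2^{k-2}$. The ball $B=B(z,2^k)$ satisfies
the two inclusions, so $0<u_{B(x,10r)}\le Cu_B$. Let $t\ge1$ and $R=2tr_B$. Then
$tB\subset B(x,R)\subset3tB$, and hence
\[
u_{tB}\le Cu_{B(x,R)}\le Cc\,(r/R)^\alpha u_{B(x,10r)}\le Cc\,t^{-\alpha}u_B . \qedhere
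\]
\end{proof}

We can now write down a Haj\l asz gradient of the maximal function. This step needs neither the
Sobolev inequality nor any regularity of $u$.

\begin{theorem}\label{gradient}
Let $\alpha>0$, and let $u\ge0$ be locally integrable with $\M_\alpha u\not\equiv\infty$. There are
constants $A$ and $C$, independent of $u$ and $\alpha$, such that the function
\[
g=\sup_{B\in\F(u,\alpha,A)}r_B^{\alpha-1}u_B\,\chi_B
\]
has the following properties.
\begin{itemize}
\item[a)] $Cg$ is a Haj\l asz gradient of $\M^*_\alpha u$.
\item[b)] If \eqref{annular} holds, $Cg$ is a Haj\l asz gradient of $\M_\alpha u$ and of
$\widetilde\M_\alpha u$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $m$ be the maximal function in question. It is finite almost everywhere, so it suffices to show
that
\begin{equation}\label{onesided}
m(x)-m(y)\le Cd(x,y)g(x)
\end{equation}
whenever $0<m(x)<\infty$ and $y\ne x$. Write $h=d(x,y)$.

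a) Let $r$ be such that $r^\alpha u_r(x)>m(x)/2$. Given $R\ge r$, pick a rational $R'\in[R,2R]$. By
doubling and \eqref{compare},
\begin{equation}\label{check}
R^\alpha u_{B(x,R)}\le C(R')^\alpha u_{R'}(x)\le Cm(x)\le Cr^\alpha u_r(x)\le Cr^\alpha u_{B(x,10r)} .
\end{equation}
Thus \eqref{optimal} holds with $c$ independent of $\alpha$, and Lemma \ref{select} shows that
\begin{equation}\label{byg}
r^{\alpha-1}u_{B(x,10r)}\le Cg(x).
\end{equation}
Moreover,
\[
r^\alpha u_r(x)-m(y)\le Ch\,r^{\alpha-1}u_{B(x,10r)} .
\]
For $h\le r$ this follows from $m(y)\ge r^\alpha u_r(y)$ and \eqref{lip} with $c=0$. For $h>r$ it follows
from $m(y)\ge0$ and \eqref{compare}. Taking the supremum over the radii $r$ under consideration, we
obtain \eqref{onesided}.

b) Let $B_0=B(z,r)$ be a ball containing $x$ with $r^\alpha u_{B_0}>m(x)/2$, where $z=x$ in the centered
case. Since $u_{B_0}\le Cu_{B(x,10r)}$ and $R^\alpha u_{B(x,R)}\le m(x)$ for all $R$, we again have
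\eqref{optimal} and \eqref{byg}. So it remains to prove that
\[
r^\alpha u_{B_0}-m(y)\le Ch\,r^{\alpha-1}u_{B_0} .
\]
This is clear if $h>r/2$. Otherwise, let $B'=B(y,r+h)$ in the centered case and $B'=B(z,r+h)$ in the
uncentered case. The ball $B'$ competes in the definition of $m(y)$, and
$B_0\subset B'\subset B(z,r+2h)$. By \eqref{annular},
\[
m(y)\ge r^\alpha u_{B_0}\frac{\mu(B(z,r))}{\mu(B(z,r+2h))}
\ge\Big(1-2c_a\frac hr\Big)r^\alpha u_{B_0},
\]
as required.
\end{proof}

\begin{theorem}\label{norm}
Let $1\le p<\infty$. Suppose that $X$ supports a $p$-Sobolev inequality and satisfies \eqref{lower}.
Let $0<\alpha<Q/p$ and $q=Qp/(Q-\alpha p)$.
\begin{itemize}
\item[a)] There is a constant $C$ such that
\[
\|\M^*_\alpha u\|_{\dot M^{1,q}(X)}\le C\,\E_p(u)^{1/p}
\]
for every $u\in L^1_{\rm loc}(X)$ with $\M_\alpha u\not\equiv\infty$.
\item[b)] If also \eqref{annular} holds, the same is true of $\M_\alpha$ and $\widetilde\M_\alpha$.
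\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $u\ge0$. Let $\F$ and $g$ be as in Theorem \ref{gradient}. Since
$1+\alpha q/Q=q/p$, condition \eqref{lower} gives $r_B^{\alpha q}\mu(B)\le C\mu(B)^{q/p}$. Therefore
\[
\int_Xg^q\,d\mu\le\sum_{B\in\F}\big(r_B^{\alpha-1}u_B\big)^q\mu(B)
\le C\sum_{B\in\F}\Big(\Big(\frac{u_B}{r_B}\Big)^p\mu(B)\Big)^{q/p}.
\]
As $q\ge p$, Lemma \ref{packing} bounds the right side by $C\E_p(u)^{q/p}$. Both claims now follow
from Theorem \ref{gradient}.
\end{proof}

\begin{remark}\label{examples}
The case $p=1$ of part a) is \eqref{intro}. On a Carnot group of homogeneous dimension $Q$ with its
Carnot--Carath\'eodory metric, $\mu(B(x,r))=cr^Q$, so \eqref{lower} and \eqref{annular} hold. The
$1$-Sobolev inequality holds by \cite[Sections 5 and 11]{HK}. A function with a Haj\l asz gradient
$g\in L^q$ has a distributional horizontal gradient bounded by $Cg$, see \cite{FHK}. Hence part b) gives
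\[
\|\nabla_H\M_\alpha u\|_{L^{Q/(Q-\alpha)}}+\|\nabla_H\widetilde\M_\alpha u\|_{L^{Q/(Q-\alpha)}}
\le C\|Du\|(X)
\]
for all integrable $u$ of bounded variation and all $0<\alpha<Q$. Part b) applies also to complete
manifolds with nonnegative Ricci curvature and Euclidean volume growth.
\end{remark}

\begin{remark}
Two copies of $\R^n$, $n\ge2$, glued at the origin form a space that satisfies the assumptions of
part a) with $p=1$ and $Q=n$, as one sees by applying the Euclidean Sobolev inequality in each copy.
This space does not support the Poincar\'e inequality \eqref{poincare} below, because the origin has
zero capacity.

On the other hand, the Sobolev inequality cannot simply be omitted. On the line with the metric
$|x-y|^{1/2}$, smooth functions have $\Lip v=0$, so all energies vanish, whereas the fractional
maximal function of a bump is not constant.
\end{remark}

\section{Spaces with a Poincar\'e inequality}
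The constant in Lemma \ref{packing} grows exponentially in $1/\alpha$, through the choice of $K$. In
this section we find the optimal dependence on $\alpha$ for $p=1$, assuming that $X$ supports a
\emph{Poincar\'e inequality}: there are $c_P>0$ and $\tau\ge2$ such that
\begin{equation}\label{poincare}
\int_B|v-v_B|\,d\mu\le c_Pr_B\int_{\tau B}\Lip v\,d\mu
\end{equation}
for all balls $B$ and locally Lipschitz functions $v$. By \cite[Theorem 5.1]{HK}, doubling and
\eqref{poincare} imply that
\[
\Big(\fint_B|v-v_B|^\kappa\,d\mu\Big)^{1/\kappa}\le Cr_B\fint_{5\tau B}\Lip v\,d\mu
\]
for some $\kappa>1$. Hence $X$ supports a $1$-Sobolev inequality, and the previous section applies.

The improvement comes from replacing averages by mean oscillations in the packing estimate.

\begin{lemma}\label{packing2}
If $X$ supports a Poincar\'e inequality and $\F=\F(u,\alpha,A)$, then
\[
\sum_{B\in\F}\frac1{r_B}\int_B|u-u_B|\,d\mu\le C\Big(1+\frac1\alpha\Big)\E_1(u),
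\]
where $C$ depends only on $c_d$, $c_P$, $\tau$ and $A$.
\end{lemma}

\begin{proof}
Let $\F_0$ and $(v_i)$ be as in the proof of Lemma \ref{packing}. For large $i$, the function $v=v_i$
satisfies $u_B/2\le v_B\le2u_B$ and $v_{2B}\le2Au_B$ for all $B\in\F_0$. Fix $B\in\F_0$ and write
$\lambda=u_B$.

We first discard the low values of $v$. Let $w=\max\{v,v_B/2\}$. Since $w_B\ge v_B$ and $v\ge0$,
\[
(w_B-w)_+\ge(v_B-w)_+\ge\tfrac12(v_B-v)_+ .
\]
Integration over $B$ gives $\int_B|v-v_B|\,d\mu\le2\int_B|w-w_B|\,d\mu$. Let $L=4A/\theta_0$, and write
$w=w_1+w_2$ with $w_1=\min\{w,L\lambda\}$ and $w_2=(v-L\lambda)_+$. By \eqref{poincare} and \eqref{chain},
\[
\int_B|w_1-(w_1)_B|\,d\mu\le Cr_B\int_{\tau B\cap\{\lambda/4\le v\le L\lambda\}}\Lip v\,d\mu .
\]
For $t_j=2^{j-1}L\lambda$, $j\ge0$, we have $\mu(2B\cap\{v>t_j\})\le2^{-j}\theta_0\,\mu(2B)$. Lemma
\ref{degiorgi}, applied in $2B$, shows that
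\[
\int_Bw_2\,d\mu\le\sum_{j\ge0}2t_j\,\mu(B\cap\{v\ge2t_j\})
\le Cr_B\sum_{j\ge0}2^{-j\delta}\int_{2B\cap\{t_j\le v\le2t_j\}}\Lip v\,d\mu .
\]
Together, these estimates give
\[
\frac1{r_B}\int_B|v-v_B|\,d\mu
\le C\int_{\tau B\cap\{v\ge u_B/4\}}\Big(\frac{u_B}v\Big)^\delta\Lip v\,d\mu
\]
with $C$ independent of $\alpha$. We sum over $B\in\F_0$, apply Lemma \ref{overlap} with $K=\tau$, and
let $i\to\infty$. The lemma follows, since $(v_i)$ and $\F_0$ were arbitrary.
\end{proof}

\begin{theorem}\label{rate}
Suppose that $X$ supports a Poincar\'e inequality and satisfies \eqref{lower}. Let $0<\alpha<Q$ and
$q=Q/(Q-\alpha)$. There is a constant $C$, independent of $\alpha$, such that
\[
\E_q(\M^*_\alpha u)^{1/q}\le\frac C\alpha\,\E_1(u)
\]
for every $u\in L^1_{\rm loc}(X)$ with $\M_\alpha u\not\equiv\infty$.
\end{theorem}

\begin{proof}
We may assume that $u\ge0$, that $u$ is not zero almost everywhere, and that $\E_1(u)<\infty$. Let $A$
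be as in Theorem \ref{gradient}, let $\F=\F(u,\alpha,A)$, and put
\[
G=\sup_{B\in\F}\Big(r_B^{\alpha-1}\fint_B|u-u_B|\,d\mu\Big)\chi_B .
\]
By \eqref{lower}, $r_B^\alpha\mu(B)^{1/q}\le\max\{1,1/c_l\}\,\mu(B)$. The triangle inequality and Lemma
\ref{packing2} therefore give
\[
\|G\|_{L^q(X)}\le C\sum_{B\in\F}\frac1{r_B}\int_B|u-u_B|\,d\mu\le\frac C\alpha\,\E_1(u).
\]

For $\eps>0$, let $m_\eps=\sup_{r\ge\eps}r^\alpha u_r$. This function is positive and finite everywhere,
by \eqref{finite} and \eqref{compare}. Let $r\ge\eps$ and $d(x,y)\le\eps$. Since
$r^\alpha u_{B(x,10r)}\le Cm_\eps(x)$ by \eqref{compare}, estimate \eqref{lip} implies that
\begin{equation}\label{equi}
r^\alpha|u_r(x)-u_r(y)|\le C\eps^{-1}d(x,y)\,m_\eps(x).
\end{equation}
In particular, $m_\eps$ is locally Lipschitz.

Fix $x$, and let $I$ be the set of $r\ge\eps$ with $r^\alpha u_r(x)>m_\eps(x)/2$. By \eqref{equi},
$m_\eps(y)=\sup_{r\in I}r^\alpha u_r(y)$ for all $y$ sufficiently close to $x$. For $r\in I$, the chain
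\eqref{check} holds with $m_\eps$ in place of $m$. Let $B\in\F$ be the ball given by Lemma \ref{select}.
Using \eqref{lip} with $c=u_B$, we get
\[
r^\alpha|u_r(x)-u_r(y)|\le Cd(x,y)\,r_B^{\alpha-1}\fint_B|u-u_B|\,d\mu\le Cd(x,y)G(x)
\]
for $d(x,y)\le\eps$. Hence $\Lip m_\eps\le CG$, with $C$ independent of $\eps$ and $\alpha$.

As $\eps\to0$, the functions $m_\eps$ increase to $\M^*_\alpha u$. The limit is locally integrable, because it
has a Haj\l asz gradient in $L^q(X)$ by Theorem \ref{norm}. So the convergence takes place in
$L^1_{\rm loc}(X)$, and $\E_q(\M^*_\alpha u)^{1/q}\le C\|G\|_{L^q(X)}$.
\end{proof}

Finally, we show that Theorem \ref{rate} cannot be improved, even on the real line with Lebesgue
measure. There $Q=1$, and $\E_q(v)=\|v'\|_{L^q(\R)}^q$ for $q>1$ whenever the energy is finite.

\begin{theorem}\label{example}
There is an admissible choice of covers and partitions of unity on $\R$ for which the following
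hold, with $u=\chi_{(-1,0)}$.
\begin{itemize}
\item[a)] The function $\M^*_0u$ has infinite variation. Moreover, there is a bounded sequence
$(f_n)$ in $W^{1,1}(\R)$ such that $\E_1(\M^*_0f_n)\to\infty$.
\item[b)] If $0<\alpha\le1/16$ and $q=1/(1-\alpha)$, then
$\|(\M^*_\alpha u)'\|_{L^q(\R)}\ge1/(160\alpha)$.
\end{itemize}
\end{theorem}

\begin{proof}
At scale $r$ we take $x_i=ir$, $i\in\mathbb Z$. Let
\[
\psi(t)=\tfrac1{16}(4-|t|)_+,\qquad \zeta(t)=\tfrac9{10}(1-|t-2|)_+ .
\]
Then $\sum_i\psi(t-i)=1$, $\psi\ge1/16$ on $[-3,3]$, and $\zeta$ vanishes outside $(1,3)$. Write $t=x/r$.
If $r=4^{-j}$ for an integer $j\ge2$, we set
\[
\varphi_i(x)=
\begin{cases}
(1-\zeta(t))\psi(t-i),&i\ne-3,\\
(1-\zeta(t))\psi(t+3)+\zeta(t),&i=-3.
\end{cases}
\]
For all other $r$, we set $\varphi_i(x)=\psi(t-i)$. Since $(r,3r)\subset B(x_{-3},6r)$, this choice is
admissible, with $\nu=1/160$.

Let $0\le\alpha\le1/16$ and $m=\M^*_\alpha u$. For $x>0$ we have $u_r(x)=0$ unless $r>x/9$. So, near any
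positive point, $m$ agrees with a function $m_\eps$, and it is locally Lipschitz on $(0,\infty)$ by
\eqref{equi}. We claim that, for all integers $k\ge2$,
\begin{equation}\label{updown}
m(4^{-k})\le\tfrac12\qquad\text{and}\qquad m(2\cdot4^{-k})\ge\tfrac9{10}\,4^{-k\alpha}.
\end{equation}
For the second inequality, take $r=4^{-k}$. Then $u=1$ on $B(x_{-3},3r)=(-6r,0)$, and
$\varphi_{-3}(2r)\ge9/10$.

For the first, let $x=4^{-k}$. No integer power of $4$ lies in $(1,3)$, so $\varphi_i(x)=\psi(x/r-i)$ at
every scale $r$. Hence $u_r(x)\le H(x/r)$, where
\[
H(t)=\sum_ic_i\,\psi(t-i),\qquad c_i=\tfrac16\,|(i-3,i+3)\cap(-\infty,0)| .
\]
The function $H$ is affine between consecutive integers, and $H(n)=\sum_ic_{n+i}\psi(i)$ is
nonincreasing in $n\in\mathbb Z$. Also $H(0)=1/2$, because $c_i+c_{-i}=1$. Thus
$r^\alpha u_r(x)\le1/2$ for $r\le1$. For $r\ge1$ we have $r^\alpha u_r(x)\le r^{\alpha-1}/6$. This proves
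\eqref{updown}.

a) If $\alpha=0$, then $m$ rises by at least $2/5$ across each of the disjoint intervals
$J_k=[4^{-k},2\cdot4^{-k}]$, so its variation is infinite. Let
$f_n(x)=\min\{1,n\operatorname{dist}(x,\R\setminus(-1,0))\}$. Then $\|f_n\|_{W^{1,1}(\R)}\le3$, and $f_n$
increases to $u$. So $\M^*_0f_n$ increases to the bounded function $m$, and the second claim follows
from the lower semicontinuity of the variation.

b) There are at least $1/(8\alpha)$ integers $k$ with $2\le k\le1/(4\alpha)$. For each of them
$\frac9{10}4^{-k\alpha}\ge\frac35$, so $m$ rises by at least $1/10$ across $J_k$. By H\"older's inequality,
\[
\int_{J_k}|m'|^q\,dx\ge10^{-q}|J_k|^{1-q}\ge10^{-q}.
\]
Since $(8\alpha)^\alpha\ge1/2$, we conclude that
\[
\|m'\|_{L^q(\R)}\ge\frac1{10}\,(8\alpha)^{\alpha-1}\ge\frac1{160\alpha}. \qedhere
\]
\end{proof}

\begin{remark}
Theorems \ref{norm} and \ref{rate} hold for every admissible choice in the definition of
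$\M^*_\alpha$, and Theorem \ref{example} shows that no result of this generality is possible at
$\alpha=0$. It does not exclude an endpoint bound at $\alpha=0$ for other partitions of unity, or for the
operators $\M_0$ and $\widetilde\M_0$.
\end{remark}

\end{document}
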